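\documentclass[a4paper,10pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\begin{frontmatter}
\title{Sharp Conditions for Equilibrium in Production Chains with Multiple
Upstream Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the existence, uniqueness, and
global stability of positive equilibrium prices in the production chain model
studied by \cite{yu2019}. Production costs need only be continuous and
nondecreasing. When every additional partner is costly, a positive equilibrium
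price exists if and only if the logarithm of the cost function is integrable,
and it is then unique. For an arbitrary nondecreasing cost of partners, we
determine whether there are zero, one, or a continuum of positive equilibrium
prices, and we identify all initial prices from which iteration converges to
the greatest one. We also obtain sharp convergence rates and treat random
numbers of partners.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In the theory of \cite{coase1937}, the boundary of a firm is set by two
opposing costs, that of managing tasks internally and that of buying them on
the market. \cite{kikuchi2018} turn this trade-off into a competitive model in
which identical firms pass tasks upstream and thereby form a production
network. Equilibrium prices are the fixed points of a Bellman operator.
Transaction costs act as a discount factor greater than one, so the usual
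contraction argument is unavailable.

\cite{kikuchi2018} establish existence, uniqueness, and stability when each
firm has one upstream partner. \citet[Theorem 3.2]{yu2019} extend these results
to multiple partners by means of the fixed point theorem of \cite{du1989}. They
assume that the production cost $c$ is differentiable and strictly convex with
$c'(0)>0$, and that the cost $g$ of maintaining partners is strictly increasing
and unbounded. Their conclusions concern prices between $c'(0)s$ and $c(s)$.
\cite{kikuchi2021} develop a general theory of dynamic programming with
negative discounting. For one partner, they prove convergence in finitely many
steps when $c'(0)>0$, and they characterize optimal allocations by an Euler
equation when $c'(0)=0$. Their result for multiple partners (Proposition 5.1)
again requires $c'(0)>0$, an unbounded $g$, and the same interval of prices.

Three questions remain. The first is what happens when $c'(0)=0$ or $c$ is not
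convex. This matters in practice, since the networks plotted by both
\cite{yu2019} and \cite{kikuchi2021} use power costs, which have $c'(0)=0$. The
second is which restrictions on $g$ are needed. The third is how the operator
behaves outside the prescribed interval.

Our first contribution is to answer these questions for every continuous
nondecreasing $c$ and every nondecreasing $g$. If $g$ satisfies the original
assumptions, then a positive equilibrium price exists exactly when
\begin{equation}\label{eq:log}
  \int_0^1 \ln c(s)\,ds>-\infty .
\end{equation}
It is then unique and attracts every positive price function. When
\eqref{eq:log} fails, prices collapse to zero, and this can happen for smooth
and strictly convex costs. For general $g$, condition \eqref{eq:log} is replaced
by finiteness of a power mean of $s/c(s)$. In every case we count the positive
equilibrium prices and find the basin of attraction of the greatest one.

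Our second contribution concerns computation. Under the original assumptions,
iteration reaches the equilibrium in finitely many steps, and we determine the
exact number. For power costs we find the optimal geometric rate. We also show
that the grid algorithm of \cite{yu2019} converges without convexity or a
positive marginal cost. Our third contribution is to prove that \eqref{eq:log}
is also the threshold in their stochastic model, where randomness can restore
existence and uniqueness.

The proofs identify the iterates of the operator with the costs of finite
production plans. Such representations are standard in dynamic programming, and
\cite{kikuchi2021} use them for a fixed number of partners. The idea that
terminating policies select a distinguished solution of a Bellman equation is
developed by \cite{bertsekas2017,bertsekas2018}. The recent noncontractive
theory of \cite{peng2026} assumes that every policy operator is globally
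stable, which fails here because a firm can subcontract all of its tasks. Our
main step is a two-sided estimate of the mass of tasks that a network can
complete at a given unit cost.

The model is set out in Section~\ref{sec:model} and the main theorems in
Section~\ref{sec:eq}. Sections~\ref{sec:com} and~\ref{sec:st} deal with
computation and with the stochastic model, and Section~\ref{sec:con} has closing
remarks. Proofs are collected in the appendices.

\section{The Model}\label{sec:model}

Stages of production are points of $X=[0,1]$, and $p(s)$ is the price of the
good at stage $s$. A firm delivering stage $s$ performs $s-t$ tasks itself and
divides the other $t$ equally among $k\in\N=\{1,2,\dots\}$ partners. Its total
cost is
\[
  c(s-t)+g(k)+\delta k\,p(t/k),
\]
where $\delta>1$ represents proportional transaction costs. The following
assumptions hold throughout.

\begin{assumption}
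The function $c:X\to\R_+$ is continuous and nondecreasing, with $c(0)=0$.
\end{assumption}

\begin{assumption}
The function $g:\N\to[0,\infty]$ is nondecreasing, with $g(1)=0$.
\end{assumption}

Choices with $g(k)=\infty$ are unavailable. In particular, the \emph{single
partner model} is the case where $g(k)=\infty$ for all $k\ge2$. We write
\[
  \bar g:=\sup_k g(k),\qquad
  \kappa:=\sup\{k:g(k)=0\},\qquad
  \beta:=\frac{\ln\kappa}{\ln\delta}\in[0,\infty].
\]
Thus $\kappa$ is the number of partners a firm can maintain for free. The
assumptions of \cite{yu2019} imply that $\kappa=1$ and $\bar g=\infty$.

The ratio $s/c(s)\in(0,\infty]$ is the average productivity of a firm that
performs $s>0$ tasks. Its power mean of order $\beta$ is
\[
  M_\beta:=
  \begin{cases}
    \exp\int_0^1\ln\bigl(s/c(s)\bigr)\,ds, & \beta=0,\\[3pt]
    \bigl(\int_0^1(s/c(s))^{\beta}\,ds\bigr)^{1/\beta}, & 0<\beta<\infty,\\[3pt]
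    \sup_{0<s\le1}s/c(s), & \beta=\infty.
  \end{cases}
\]
Since $c$ is bounded, $M_\beta$ is well defined in $(0,\infty]$. The condition
$M_0<\infty$ is the same as \eqref{eq:log}.

\section{Equilibrium}\label{sec:eq}

Free entry drives profits to zero, so equilibrium price functions are fixed
points of
\begin{equation}\label{eq:T}
  Tp(s):=\inf_{0\le t\le s,\ k\in\N}
  \bigl\{c(s-t)+g(k)+\delta k\,p(t/k)\bigr\}.
\end{equation}
If $p$ takes negative values, we allow $Tp$ and its iterates to take the value
$-\infty$. The zero function is always a fixed point. We are interested in
continuous prices under which no completed task is free, that is, in the set of
\emph{positive} price functions
\[
  P:=\{p\in C(X): p(0)=0\text{ and }p(s)>0\text{ for all }s>0\}.
\]

\subsection{Existence, Uniqueness, and Stability}

\begin{thm}\label{main}
The iterates $T^nc$ converge uniformly to a nondecreasing function $p^*$, which
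is the greatest fixed point of $T$ in $C(X)$.
\begin{enumerate}
\item[(i)] If $M_\beta=\infty$, then zero is the only fixed point of $T$ in
  $C(X)$.
\item[(ii)] If $M_\beta<\infty$ and $\kappa\in\{1,\infty\}$, then $p^*\in P$ and
  $T$ has no other fixed point in $P$.
\item[(iii)] If $M_\beta<\infty$ and $1<\kappa<\infty$, then $p^*\in P$ and $T$
  has a continuum of fixed points in $P$.
\end{enumerate}
\end{thm}

The threshold has a simple source. At distance $i$ from the final producer,
costs are inflated by the factor $\delta^i$, while up to $\kappa^i$ firms can be
engaged without paying for partnerships. The mean $M_\beta$ is infinite exactly
when these firms, summed over all layers, can absorb every task at an
arbitrarily small unit cost.

The next theorem describes the basin of attraction of $p^*$.

\begin{thm}\label{basin}
Let $M_\beta<\infty$. The set of $p\in C(X)$ for which $T^np\to p^*$ uniformly
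is
\begin{enumerate}
\item[(a)] $P$, if $p^*(1)\le\bar g$ and $\kappa=1$;
\item[(b)] $\{p\in P:\lim_{s\downarrow0}p(s)/s^{1+1/\beta}=\infty\}$, if
  $p^*(1)\le\bar g$ and $1<\kappa<\infty$;
\item[(c)] $\{p\in P:\liminf_{s\downarrow0}p(s)/s>0\}$, if $p^*(1)>\bar g$.
\end{enumerate}
\end{thm}

The cases are exhaustive, because $\kappa=\infty$ means $\bar g=0$. For the
partnership costs considered in earlier work, the two theorems take the
following form.

\begin{cor}\label{cor}
Let $g(2)>0$ and $\bar g=\infty$. Then $T$ has a fixed point in $P$ if and only
if \eqref{eq:log} holds. In that case $p^*$ is the only fixed point in $P$, and,
for $p\in C(X)$, we have $T^np\to p^*$ uniformly if and only if $p\in P$.
\end{cor}

This contains Theorem 3.2 of \cite{yu2019}. Their assumptions give
$c(s)\ge c'(0)s$ with $c'(0)>0$, so \eqref{eq:log} holds and their order
interval lies in $P$. The corollary also covers every power cost $s^\theta$ with
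$\theta>0$. For $c(s)=\exp(-s^{-a})$ with $a>0$, a positive equilibrium price
exists if and only if $a<1$. The cost $c(s)=e^{-3/s}$ satisfies all of the
assumptions of \cite{yu2019} except $c'(0)>0$, and it admits no positive
equilibrium price.

When $c(s)=s^\theta$ and $1<\kappa<\infty$, the condition $M_\beta<\infty$
becomes $\delta>\kappa^{\theta-1}$. For $\kappa=2$, this is the parameter range
in which \citet[Section 5.1]{kikuchi2021} solve a related model of city
hierarchies in closed form.

\subsection{Properties of the Solution}

The same threshold governs whether the final good can be produced in a
competitive market, with no requirement that prices be continuous or positive.
Adapting the definitions in \cite{kikuchi2021}, a \emph{competitive equilibrium}
consists of a function $p:X\to\R_+$ with $p(0)=0$ and $p\le Tp$, together with
in-house tasks $a_i\ge0$ and numbers of partners $k_i$ for the layers
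$i=0,1,\dots$, such that
\[
  \sum_{i\ge0}K_ia_i=1
  \qquad\text{and}\qquad
  p(s_i)=c(a_i)+g(k_i)+\delta k_i\,p(s_{i+1})\quad(i\ge0).
\]
Here $K_0=s_0=1$, $K_{i+1}=K_ik_i$, and $s_{i+1}=(s_i-a_i)/k_i$. In words, entry
is unprofitable, all tasks are completed, and active firms break even.

\begin{prop}\label{welfare}
Let $c\in P$ and $\bar g=\infty$. A competitive equilibrium exists if and only
if $M_\beta<\infty$. In that case there is one with price function $p^*$, and
every competitive equilibrium has $p(1)=p^*(1)$.
\end{prop}

Hence the price of the final good is determinate even in case (iii) of
Theorem~\ref{main}. The proposition also shows that \eqref{eq:log} is needed for
existence in the single partner chain of \citet[Section 3.1]{kikuchi2021}, where
$c'(0)=0$ is allowed.

\section{Computation}\label{sec:com}

We first consider the speed of successive approximation. Let $\|\cdot\|$ denote
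the supremum norm.

\begin{thm}\label{rate}
Let $c$ be Lipschitz and $\bar g=\infty$. Then $p^*$ is Lipschitz, and its least
Lipschitz constant $L$ is at most that of $c$.
\begin{enumerate}
\item[(i)] Suppose $m>0$ and $c(s)>ms$ for all $s>0$, and let $n\ge1$. If
  $\delta^nm\ge L$, then $T^np=p^*$ for every $p\in P$ with $p(s)\ge ms$ on $X$.
  If $\delta^nm<L$, then $T^np\ne p^*$ for $p(s)=ms$.
\item[(ii)] Suppose $g(2)>0$, $p\in P$, and $\min\{c(s),p(s)\}\ge ms^\theta$ on
  $X$, where $m>0$ and $\theta>1$. Then
  $\|T^np-p^*\|=O(\delta^{-n/(\theta-1)})$. This order is exact when
  $c(s)=p(s)=s^\theta$.
\end{enumerate}
\end{thm}

Under the assumptions of \cite{yu2019}, part (i) applies with $m=c'(0)$. The
number of iterations needed to map their whole order interval to $p^*$ is
therefore exactly
\[
  \bigl\lceil\log_\delta\bigl(L/c'(0)\bigr)\bigr\rceil,
\]
which is at most $\lceil\log_\delta(c'(1)/c'(0))\rceil$.

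Their grid algorithm is defined as follows. For $h=1/N$ with $N\in\N$, put
$p_h(0)=0$. Successively for $s=h,2h,\dots,1$, set
\begin{equation}\label{eq:alg}
  p_h(s)=\inf_{0\le t\le s-h,\ k\in\N}
  \bigl\{c(s-t)+g(k)+\delta k\,p_h(t/k)\bigr\}
\end{equation}
and interpolate linearly on $[s-h,s]$.

\begin{thm}\label{alg}
If $g(2)>0$ and $\bar g=\infty$, then $p_h\to p^*$ uniformly as $h\to0$.
\end{thm}

\section{Stochastic Choices}\label{sec:st}

In the stochastic model of \cite{yu2019}, a firm selects a search effort
$\lambda\ge0$ and obtains $k$ partners, where $k-1$ is Poisson with mean
$\lambda$. Writing $\E^\lambda$ for the corresponding expectation and
$G(\lambda):=\E^\lambda g(k)$, the operator becomes
\[
  \tilde Tp(s):=\inf_{0\le t\le s,\ \lambda\ge0}
  \bigl\{c(s-t)+G(\lambda)+\delta\,\E^\lambda[k\,p(t/k)]\bigr\}.
\]
Efforts with $G(\lambda)=\infty$ are unavailable.

\begin{thm}\label{stoch}
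Suppose $g$ is not identically zero. Then $\tilde T^nc$ converges uniformly to
the greatest fixed point $\tilde p^*$ of $\tilde T$ in $C(X)$.
\begin{enumerate}
\item[(i)] If \eqref{eq:log} fails, zero is the only fixed point in $C(X)$.
\item[(ii)] If \eqref{eq:log} holds, then $\tilde p^*\in P$ and $\tilde T$ has no
  other fixed point in $P$.
\item[(iii)] If \eqref{eq:log} holds and $\tilde p^*(1)\le\bar g$, then, for
  $p\in C(X)$, we have $\tilde T^np\to\tilde p^*$ uniformly if and only if
  $p\in P$.
\end{enumerate}
\end{thm}

The inequality in (iii) is automatic when $g$ is unbounded. Note that the
threshold no longer depends on $\kappa$. For example, take $c(s)=s^2$ and
$g(k)=\max\{k-2,0\}$. The deterministic model has no positive equilibrium price
when $\delta\le2$ and a continuum when $\delta>2$. The stochastic model has
exactly one for every $\delta>1$. The reason is that a firm searching for a free
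second partner risks finding a costly third one.

\section{Conclusion}\label{sec:con}

Convexity, smoothness, and a positive marginal cost are not needed for a well
posed theory of prices in production chains. Existence depends on a single mean
of firm productivity. Given existence, uniqueness depends only on how many
partners are free. Whether a positive initial price is attracted to $p^*$
depends only on its behavior near the first stage.

For the deterministic model, this classification is complete under our standing
assumptions. For the stochastic model, we have not treated $g\equiv0$, nor found
the basin of attraction when $\bar g<\tilde p^*(1)$. Both cases lie outside the
assumptions of \cite{yu2019}.

\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}

\section{Proofs from Section \ref{sec:eq}}

Let $P_0$ be the set of all $p:X\to\R_+$ with $p(0)=0$, and let
$\omega(h):=\max\{|c(x)-c(y)|:|x-y|\le h\}$. If $\kappa<\infty$, put
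$\gamma:=g(\kappa+1)\in(0,\infty]$. If $1<\kappa<\infty$, put
$\alpha:=1+1/\beta$, so that $\kappa^{1/\beta}=\delta$ and
$\kappa^\alpha=\delta\kappa$.

The operator $T$ preserves order and maps $P_0$ into itself. Directly from
\eqref{eq:T},
\begin{equation}\label{eq:basic}
  Tp\le\delta p,\qquad
  Tp\le c\ \text{ if }p(0)=0,\qquad
  Tp(0)=\delta p(0)\ \text{ if }p(0)\ge0 .
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
  0\le T^{n+1}p\le T^nc\qquad(p\in P_0).
\end{equation}

\begin{lemma}\label{greatest}
Let $v\in P_0$ be nondecreasing. Then $Tv$ is nondecreasing and has $\omega$ as a
modulus of continuity. If $Tv\le v$, then $T^nv$ decreases uniformly to a fixed
point with the same two properties. The limit $p^*$ for $v=c$ dominates every
$p\in P_0$ with $p\le Tp$. Every fixed point in $C(X)$ lies between $0$ and
$p^*$.
\end{lemma}

\begin{proof}
Let $s<s'$. If $(t,k)$ is feasible at $s'$, then $(ts/s',k)$ is feasible at $s$
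and costs no more. Any choice at $s$ is feasible at $s'$ and costs at most
$\omega(s'-s)$ more. This proves the first claim.

If $Tv\le v$, the iterates decrease to a limit that inherits both properties.
Convergence is uniform by Dini's theorem. Interchanging the infimum over $n$ with
that over $(t,k)$ shows that the limit is a fixed point. By \eqref{eq:basic} this
applies to $v=c$.

If $p\in P_0$ and $p\le Tp$, then $p\le T^{n+1}p\le T^nc$, so $p\le p^*$. A fixed
point in $C(X)$ satisfies $p\le\delta p$, so $p\ge0$. Then $p(0)=\delta p(0)$,
and hence $p\in P_0$.
\end{proof}

An \emph{$n$-layer plan} for $s$, where $n\ge1$, is a list
$(a_i,k_i)_{0\le i<n}$ with $a_i\ge0$, $g(k_i)<\infty$, and nonnegative
\emph{remainder} $r$. The remainder and the \emph{cost} of the plan are
\[
  r:=s-\sum_{i<n}K_ia_i,\qquad
  C:=\sum_{i<n}\delta^iK_i\,[c(a_i)+g(k_i)],
\]
where $K_0=1$ and $K_{i+1}=K_ik_i$. The plan is \emph{complete} if $r=0$.

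\begin{lemma}\label{plans}
For $p\in P_0$,
\begin{equation}\label{eq:plan}
  T^np(s)=\inf\bigl\{C+\delta^nK_n\,p(r/K_n)\bigr\},
\end{equation}
where the infimum is over $n$-layer plans for $s$. Every such plan satisfies
\begin{equation}\label{eq:rem}
  p^*(s-r)\le C
  \qquad\text{and}\qquad
  T^np(s)\le C+\omega(r)\quad(p\in P_0).
\end{equation}
Moreover, $p^*(s)$ is the infimum of the costs of all complete plans for $s$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:plan} follows by induction, with $a_0=s-t$ and $k_0=k$ in
\eqref{eq:T}. A plan for $s$ is a complete plan for $s-r$, so \eqref{eq:plan}
with $p=p^*$ gives the first inequality. Replacing $a_0$ by $a_0+r$ produces a
complete plan for $s$ and gives the second. Finally,
$C+\delta^nK_nc(r/K_n)$ is the cost of the complete plan obtained by appending
the layer $(r/K_n,1)$. Hence the infimum over complete plans lies between
$p^*(s)$ and $T^nc(s)$ for every $n$.
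\end{proof}

\begin{lemma}\label{thin}
If $p\in P_0$ and $\liminf_{s\downarrow0}p(s)/s=0$, then $T^np\le\bar g$ for all
$n\ge1$.
\end{lemma}

\begin{proof}
We may assume $\bar g<\infty$. For $0<x\le s$, the choice $k=\lfloor s/x\rfloor$
and $t=kx$ gives $Tp(s)\le c(x)+\bar g+\delta p(x)/x$. Hence $Tp\le\bar g$. Since
$0\le Tp\le\delta p$, the function $Tp$ again satisfies the hypothesis.
\end{proof}

For $\kappa<\infty$ and $y,\epsilon>0$, define
\[
  A(y):=\max\{x\in X:c(x)\le yx\},\qquad
  \Phi(\epsilon):=\sum_{i\ge0}\kappa^iA(\epsilon\delta^{-i}).
\]
Thus $\Phi(\epsilon)$ is the mass of tasks that free partners can perform at a
unit cost of at most $\epsilon$.

\begin{lemma}\label{capacity}
Let $\kappa<\infty$. If $M_\beta=\infty$, then $\Phi(\epsilon)=\infty$ for all
$\epsilon>0$. If $M_\beta<\infty$, then $\Phi(\epsilon)/\epsilon^\beta\to0$ as
$\epsilon\downarrow0$.
\end{lemma}

\begin{proof}
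Let $f(x):=x/c(x)$, and let $D(y)$ be the Lebesgue measure of
$\{x\in(0,1]:c(x)\le yx\}$. For $x\in[A(y)/2,A(y)]$ we have
$c(x)\le yA(y)\le2yx$. Therefore $D(y)\le A(y)\le2D(2y)$, and it suffices to
prove both claims for
\[
  \Psi(\epsilon):=\sum_{i\ge0}\kappa^iD(\epsilon\delta^{-i})
  =\int_0^1F(\epsilon f(x))\,dx,
  \qquad F(z):=\sum_{i\ge0:\ \delta^i\le z}\kappa^i .
\]
We have $F(z)=0$ for $z<1$. For $z\ge1$,
\[
  \log_\delta z\le F(z)\le1+\log_\delta z\quad(\kappa=1),\qquad
  z^\beta/\kappa\le F(z)\le2z^\beta\quad(\kappa\ge2).
\]
If $M_\beta=\infty$, the integral defining $M_\beta$ remains infinite when
restricted to $\{f\ge1/\epsilon\}$. The lower bounds then give
$\Psi(\epsilon)=\infty$. If $M_\beta<\infty$ and $\epsilon\le1$, the upper bounds
show that $\Psi(\epsilon)/\epsilon^\beta$ is at most the integral over
$\{f\ge1/\epsilon\}$ of $1+\log_\delta f$ or of $2f^\beta$, respectively. This
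tends to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{threshold}
If $M_\beta=\infty$, then $p^*=0$. If $M_\beta<\infty$, then $p^*\in P$, and if
in addition $1<\kappa<\infty$, then $p^*(s)/s^\alpha\to\infty$ as
$s\downarrow0$.
\end{lemma}

\begin{proof}
First let $\kappa=\infty$, so that $\bar g=0$. If $M_\infty=\infty$, then
$\liminf_{s\downarrow0}c(s)/s=0$ because $c$ is nondecreasing, and $Tc=0$ by
Lemma~\ref{thin}. Otherwise $u(s):=s/M_\infty$ satisfies $u\le c$, hence
$u\le Tu$, and so $p^*\ge u$.

Next let $\kappa<\infty$ and $M_\beta=\infty$. Fix $\epsilon>0$ and put
$x_i:=A(\epsilon\delta^{-i})$. Then $\delta^ic(x_i)\le\epsilon x_i$ and
$\sum_i\kappa^ix_i=\infty$. We construct a cheap complete plan for $s=1$ with
layers $0,\dots,n$.
\begin{itemize}
\item Suppose $\kappa^ix_i<1$ for all $i$. Choose $n$ with
  $\sigma:=\sum_{i\le n}\kappa^ix_i\in[1,2]$, and take $k_i=\kappa$ and
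  $a_i=x_i/\sigma$. The cost is at most $\epsilon\sigma\le2\epsilon$.
\item Suppose $\kappa^nx_n\ge1$ for some $n$. The least $j\ge0$ with
  $\kappa^jx_n\ge1$ satisfies $j\le n$ and $\kappa^jx_n\le\kappa$. Take
  $k_i=\kappa$ for $i<j$ and $k_i=1$ otherwise. Take $a_n=\kappa^{-j}\le x_n$ and
  $a_i=0$ otherwise. The cost is at most
  $\delta^n\kappa^jc(x_n)\le\kappa\epsilon$.
\end{itemize}
As $\epsilon$ is arbitrary, $p^*(1)=0$. Monotonicity gives $p^*=0$.

Finally let $\kappa<\infty$ and $M_\beta<\infty$. We claim that
\begin{equation}\label{eq:lower}
  \Phi(\epsilon)\le s/2
  \quad\Longrightarrow\quad
  p^*(s)\ge\min\{\gamma,\epsilon s/2\}.
\end{equation}
Consider a complete plan for $s$ with $C<\gamma$. All of its $k_i$ are at most
$\kappa$, so $K_i\le\kappa^i$. The layers with $\delta^ic(a_i)\le\epsilon a_i$
have $a_i\le A(\epsilon\delta^{-i})$ and thus contribute at most $\Phi(\epsilon)$
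to $\sum_iK_ia_i=s$. The other layers contribute at least $s/2$, and each of them
costs at least $\epsilon K_ia_i$. Hence $C\ge\epsilon s/2$, which proves
\eqref{eq:lower}.

By Lemma~\ref{capacity} and \eqref{eq:lower}, $p^*\in P$. If $\kappa\ge2$, fix
$H>0$ and take $\epsilon=2Hs^{1/\beta}$. Then $\Phi(\epsilon)=o(s)$, so
$p^*(s)\ge Hs^\alpha$ for all small $s$.
\end{proof}

For $\kappa<\infty$, call $p\in P$ \emph{admissible} if either $\kappa=1$, or
$\kappa\ge2$ and $p(s)/s^\alpha\to\infty$ as $s\downarrow0$.

\begin{lemma}\label{growth}
Let $\kappa<\infty$ and $0<b<\bar g$. There is a constant $B\ge1$, independent
of $n$ and $s$, such that every $n$-layer plan with $C\le b$ has
$K_n\le B\kappa^n$. Moreover, for admissible $p$ and $\eta\in(0,1]$,
\[
  \inf\bigl\{\delta^nK\,p(r/K):\eta\le r\le1,\ 1\le K\le B\kappa^n\bigr\}
  \to\infty\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
Let $\bar k$ be the largest $k$ with $g(k)\le b$, and let $I$ be the number of
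$i\ge0$ with $\delta^i\gamma\le b$. Both are finite. If $C\le b$, then every
$k_i$ is at most $\bar k$, and at most $I$ of them exceed $\kappa$. We can
therefore take $B=\bar k^{I}$.

For any $J\ge1$, the terms with $K\le J$ are at least
$\delta^n\min_{[\eta/J,1]}p$, which tends to infinity. If $\kappa=1$, take $J=B$.
If $\kappa\ge2$, fix $H>0$ and choose $J$ such that $p(x)\ge Hx^\alpha$ on
$[0,1/J]$. The terms with $K>J$ are then at least
\[
  H\delta^nK^{-1/\beta}r^\alpha\ge HB^{-1/\beta}\eta^\alpha .
\]
Since $H$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{below}
Let $p\in P$.
\begin{enumerate}
\item[(i)] If $\liminf_{s\downarrow0}p(s)/s>0$, then $T^np\to p^*$ uniformly.
\item[(ii)] If $\kappa<\infty$, $p$ is admissible, $0<b<\bar g$, and
  $\eta\in(0,1]$, then $T^np\ge\min\{b,\,p^*-\omega(\eta)\}$ on $X$ for all large
  $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
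We bound the value of each plan in \eqref{eq:plan}. If $r<\eta$, then
\eqref{eq:rem} applied to $p^*$ gives $C\ge p^*(s)-\omega(\eta)$.

In case (i), $p(x)\ge mx$ on $X$ for some $m>0$. Plans with $r\ge\eta$ have value
at least $\delta^nm\eta$, which exceeds $p^*(1)$ for large $n$. Hence, for each
$\eta>0$, eventually $T^np\ge p^*-\omega(\eta)$. The matching upper bound is
\eqref{eq:upper}.

In case (ii), plans with $C>b$ have value above $b$. By Lemma~\ref{growth}, once
$n$ is large, all plans with $C\le b$ and $r\ge\eta$ have value above $p^*(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas~\ref{greatest} and~\ref{threshold} give the opening statement, part (i),
and $p^*\in P$ in the other two parts.

For (ii), let $p\in P$ be a fixed point. If $\kappa=\infty$, then
$p(1)>0=\bar g$, so $\liminf_{s\downarrow0}p(s)/s>0$ by Lemma~\ref{thin}.
Lemma~\ref{below}(i) gives $p=p^*$. If $\kappa=1$, then Lemmas~\ref{below}(ii)
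and~\ref{greatest} give
\[
  \min\{\bar g,p^*\}\le p\le p^*.
\]
This settles the case $p^*(1)\le\bar g$. If $p^*(1)>\bar g$, then
$\liminf_{s\downarrow0}p^*(s)/s>0$ by Lemma~\ref{thin}. Since $\bar g>0$, the
display shows that $p=p^*$ near zero. Thus Lemma~\ref{below}(i) applies to $p$,
and $p=p^*$.

For (iii), let $v_\epsilon(s):=\epsilon s^\alpha$ with $\epsilon>0$. The choice
$t=s$, $k=\kappa$ gives $Tv_\epsilon\le v_\epsilon$. By Lemma~\ref{greatest},
$T^nv_\epsilon$ decreases to a continuous fixed point $q_\epsilon\le v_\epsilon$.
Consider a plan for $s$ with $C<\gamma$, so that $K_n\le\kappa^n$. If $r\le s/2$,
then $C\ge p^*(s/2)$ by \eqref{eq:rem}. If $r>s/2$, then
\[
  \delta^nK_nv_\epsilon(r/K_n)=\epsilon\,\delta^nK_n^{-1/\beta}r^\alpha
  \ge\epsilon(s/2)^\alpha .
\]
Hence $q_\epsilon(s)\ge\min\{\gamma,p^*(s/2),\epsilon(s/2)^\alpha\}$, and
$q_\epsilon\in P$. By \eqref{eq:plan}, the map $\epsilon\mapsto q_\epsilon(1)$ is
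an infimum of affine functions, so it is concave and continuous on $(0,\infty)$.
Since $0<q_\epsilon(1)\le\epsilon$, its range contains a nondegenerate interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basin}]
Convergence from the stated sets follows from Lemma~\ref{below}(i) in case (c).
In cases (a) and (b), it follows from \eqref{eq:upper} and
Lemma~\ref{below}(ii), on letting $b\uparrow\bar g$ and $\eta\downarrow0$.

Conversely, let $p\in C(X)$ and suppose $T^np\to p^*$ uniformly. Since
$T^np\le\delta^np$ and $p^*\in P$, we have $p>0$ on $(0,1]$. By continuity
$p(0)\ge0$, and then $\delta^np(0)=T^np(0)\to0$ forces $p(0)=0$. Thus $p\in P$,
which completes case (a). Case (c) now follows from Lemma~\ref{thin}.

In case (b), suppose that $p(x_j)\le Hx_j^\alpha$ for some $H>0$ and some
positive $x_j\to0$. By Lemma~\ref{threshold}, there is $\bar s\in(0,1]$ with
$p^*(s)\ge(H+1)s^\alpha$ on $[0,\bar s]$. For large $j$, choose $n_j\ge0$ such
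that $z_j:=\kappa^{n_j}x_j\in(\bar s/\kappa,\bar s]$. Then $n_j\to\infty$. Using
the choice $t=s$, $k=\kappa$ repeatedly,
\[
  T^{n_j}p(z_j)\le(\delta\kappa)^{n_j}p(x_j)\le Hz_j^\alpha
  \le p^*(z_j)-(\bar s/\kappa)^\alpha .
\]
This contradicts uniform convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{welfare}]
In a competitive equilibrium, $p\le p^*$ by Lemma~\ref{greatest}. The first $n$
layers form a plan for $s=1$ with cost $C_n$ and remainder $r_n\to0$. The zero
profit conditions and \eqref{eq:rem} give $p(1)\ge C_n\ge p^*(1-r_n)$. Hence
$p(1)=p^*(1)$. Some $a_i$ is positive and $c\in P$, so $p^*(1)\ge C_n>0$ for
large $n$. Therefore $M_\beta<\infty$.

Conversely, let $M_\beta<\infty$. Only finitely many $k$ have $g(k)\le c(1)$, so
the infimum defining $Tp^*$ is attained. Following minimizers from $s_0=1$ gives
a sequence $(a_i,k_i)$ that satisfies the zero profit conditions, with
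\[
  p^*(1)=C_n+\delta^nK_n\,p^*(r_n/K_n)\qquad(n\ge1).
\]
The function $p^*$ is admissible by Lemma~\ref{threshold}. Lemma~\ref{growth}
with $b=c(1)$ now forces $r_n\to0$, which means that $\sum_iK_ia_i=1$.
\end{proof}

\section{Proofs from Section \ref{sec:com}}

\begin{proof}[Proof of Theorem \ref{rate}]
The Lipschitz claim follows from Lemma~\ref{greatest}.

(i) Put $u(s):=ms$. For $s>0$,
\[
  Tu(s)=\min_{0\le t\le s}\{c(s-t)+\delta mt\}>u(s).
\]
Lemma~\ref{greatest} gives $p^*\ge u$, and so $p^*\ge Tu>u$ on $(0,1]$.

Suppose $\delta^nm\ge L$, and let $p\in P$ with $p\ge u$. By \eqref{eq:rem},
every plan in \eqref{eq:plan} has value at least
$p^*(s-r)+\delta^nmr\ge p^*(s)$. Thus $T^np\ge p^*$. As in the proof of
Proposition~\ref{welfare}, following minimizers gives an $n$-layer plan with
$p^*(s)=C+\delta^nK_np^*(r/K_n)$. If $r>0$, the right side is strictly greater
than $p^*(s-r)+\delta^nmr\ge p^*(s)$, which is impossible. So $r=0$, and
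$T^np(s)\le C=p^*(s)$.

For the converse, let $s<s'$. A plan for $s$ is also a plan for $s'$, with its
remainder increased by $s'-s$. Hence
$0\le T^nu(s')-T^nu(s)\le\delta^nm(s'-s)$. If $T^nu=p^*$, it follows that
$L\le\delta^nm$.

(ii) We have $A(y)\le(y/m)^{1/(\theta-1)}$, so $\Phi(\epsilon)$ is at most a
constant multiple of $\epsilon^{1/(\theta-1)}$. Taking $\epsilon$ to be a small
multiple of $s^{\theta-1}$ in \eqref{eq:lower}, we find $m'\in(0,m]$ with
$p^*(s)\ge m's^\theta$ on $X$.

Let $\ell$ be a Lipschitz constant for $c$, let $B$ be given by
Lemma~\ref{growth} with $b=c(1)$, and set
\[
  e_n:=B\max_{x\ge0}\{\ell x-\delta^nm'x^\theta\}=O(\delta^{-n/(\theta-1)}).
\]
Let $(q,q')$ be either $(p,p^*)$ or $(p^*,p)$. For a plan with $C\le c(1)$ we
have $K_n\le B$, so \eqref{eq:rem} gives
\[
  T^nq'(s)\le C+\ell r\le C+\delta^nK_n\,q(r/K_n)+e_n .
\]
The outer inequality also holds when $C>c(1)$, because $T^nq'\le c$. Taking the
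infimum over plans gives $T^nq'\le T^nq+e_n$. Hence $\|T^np-p^*\|\le e_n$.

If $c(s)=s^\theta$ and $0<s^\theta<g(2)$, plans with some $k_i\ge2$ cost more
than $c(s)$ and can be ignored. H\"older's inequality then yields
\[
  T^nc(s)=\min_{\substack{a_i\ge0\\ a_0+\dots+a_n=s}}\sum_{i=0}^n\delta^ia_i^\theta
  =\Bigl(\sum_{i=0}^n\delta^{-i/(\theta-1)}\Bigr)^{1-\theta}s^\theta .
\]
The difference between this expression and its limit has exact order
$\delta^{-n/(\theta-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We use the compactness argument of \cite{yu2019}, with a new lower bound to
identify the limit.

On the grid, $0\le p_h\le c$. If $(t,k)$ is feasible in \eqref{eq:alg} at $s+h$,
where $s\ge h$, then $(\max\{t-h,0\},k)$ is feasible at $s$. It costs no more,
provided $p_h$ is nondecreasing on $[0,s]$. By induction, $p_h$ is nondecreasing.
For grid points $s<s'$ we have $p_h(s')\le p_h(s)+\omega(s'-s)$. For $s=0$ this
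follows from $p_h(s')\le c(s')$, and otherwise from using the same choice at both
points. Hence
\[
  |p_h(x)-p_h(y)|\le\omega(|x-y|+2h)\qquad(x,y\in X).
\]
As each $p_h$ is continuous, the sequence $(p_{1/N})$ is equicontinuous. By the
Arzel\`a--Ascoli theorem, it suffices to show that every subsequential uniform
limit $q$ equals $p^*$.

Clearly $q(0)=0=Tq(0)$. For $s>0$, take grid points $s_h\to s$ and write
$t=z(s_h-h)$ with $z\in[0,1]$. Only the finitely many $k$ with $g(k)\le c(1)$
matter, and the objective in \eqref{eq:alg} converges uniformly in $(z,k)$.
Therefore $q=Tq$. If \eqref{eq:log} fails, then $q=0=p^*$.

Suppose \eqref{eq:log} holds. The function $\hat c(s):=\int_0^sc(x)\,dx$ is
convex and satisfies $(s/2)c(s/2)\le\hat c(s)\le c(s)$, so it also satisfies
\eqref{eq:log}. Let $\hat p$ be the greatest fixed point for the single partner
model with cost $\hat c$. Then $\hat p\in P$ by Theorem~\ref{main}. It is convex,
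because that model's operator preserves convexity. Choose $\rho\in(0,1]$ with
$\rho\hat p(1)\le g(2)$ and put $w:=\rho\hat p$. We have
\[
  c(s-t)+\delta w(t)\ge\rho\,[\hat c(s-t)+\delta\hat p(t)]\ge w(s),
\]
and $g(k)\ge w(s)$ for $k\ge2$. Hence $Tw\ge w$. If $p_h\ge w$ on $[0,s-h]$, then
$p_h(s)\ge Tw(s)\ge w(s)$, and convexity of $w$ gives $p_h\ge w$ on $[s-h,s]$.
By induction, $p_h\ge w$ on $X$. Thus $q\in P$, and $q=p^*$ by
Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem \ref{stoch}}

Relations \eqref{eq:basic} and \eqref{eq:upper} and Lemma~\ref{greatest} hold for
$\tilde T$ with the same proofs. The choice $\lambda=0$ replaces $k=1$, and
decreasing limits pass through the expectation because $\E^\lambda k=1+\lambda$
is finite. This gives the opening statement of the theorem.

Let $S$ be the operator of the single partner model, and let $W:=\lim_nS^nc$.
Since $\tilde Tp\le Sp$, we have $\tilde p^*\le W$. If \eqref{eq:log} fails, then
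$W=0$ by Theorem~\ref{main}, which proves (i). From now on assume \eqref{eq:log}.
Then $c,W\in P$, and $S^np\to W$ for all $p\in P$ by Corollary~\ref{cor}.

The Poisson distributions increase stochastically with $\lambda$, so $G$ is
nondecreasing, and $G(\lambda)\to\bar g$ as $\lambda\to\infty$. Also
$\kappa<\infty$. Keeping only the term $k=\kappa+1$ when $\lambda\le1$, we obtain
\begin{equation}\label{eq:G}
  G(\lambda)\ge\gamma_0\min\{\lambda,1\}^\kappa,
  \qquad \gamma_0:=\frac{\min\{\gamma,1\}}{e\,\kappa!}.
\end{equation}

\begin{lemma}\label{local}
For each $\rho\in(0,1)$ there is $\eta>0$ such that
$\tilde T^np\ge\min\{\eta,\rho S^np\}$ for all $p\in P$ and $n\ge1$.
Consequently, for $p\in P$, the function $q:=\liminf_n\tilde T^np$ satisfies
$0<q\le\tilde p^*$ on $(0,1]$, and $q(s)/\tilde p^*(s)\to1$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
For $v\ge0$ we have $\E^\lambda[k\,v(t/k)]\ge e^{-\lambda}v(t)$. By iteration,
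$\tilde T^np(s)$ is at least the infimum of
\[
  V:=\sum_{i<n}\delta^ie^{-\Lambda_i}[c(a_i)+G(\lambda_i)]
  +\delta^ne^{-\Lambda_n}p\Bigl(s-\sum_{i<n}a_i\Bigr)
\]
over $a_i,\lambda_i\ge0$ with $\sum_{i<n}a_i\le s$, where
$\Lambda_i:=\sum_{j<i}\lambda_j$. Choose $\eta\in(0,\rho\gamma_0)$ so small that
the numbers $\mu_i:=(\eta\delta^{-i}/(\rho\gamma_0))^{1/\kappa}$ satisfy
$\sum_{i\ge0}\mu_i\le\ln(1/\rho)$.

Suppose $V<\eta$. If $i<n$ and $\lambda_j\le\mu_j$ for all $j<i$, then
$e^{-\Lambda_i}\ge\rho$. Hence $G(\lambda_i)\le\eta\delta^{-i}/\rho<\gamma_0$, and
\eqref{eq:G} gives $\lambda_i\le\mu_i$. By induction, $e^{-\Lambda_i}\ge\rho$ for
all $i\le n$. Formula \eqref{eq:plan} for $S$ now gives $V\ge\rho S^np(s)$, which
proves the first claim. Letting $n\to\infty$,
\[
  \min\{\eta,\rho W\}\le q\le\tilde p^*\le W.
\]
The other claims follow because $W\in P$ and $\rho<1$ is arbitrary.
\end{proof}

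The next lemma adapts the classical ratio argument for concave operators
\citep[Chapter 6]{kras1964}.

\begin{lemma}\label{ratio}
Let $q\in P$ satisfy $q\le\tilde p^*$ and $q(s)/\tilde p^*(s)\to1$ as
$s\downarrow0$. If $q(s)\ge\tilde Tq(s)$ whenever $q(s)<\tilde p^*(s)$, then
$q=\tilde p^*$.
\end{lemma}

\begin{proof}
Otherwise $q/\tilde p^*$ attains a minimum $\rho\in(0,1)$ at some $s>0$. Let
$J(t,\lambda)$ be the objective defining $\tilde Tq(s)$. Since
$q\ge\rho\tilde p^*$ and $\rho\tilde T\tilde p^*(s)=q(s)$,
\[
  J(t,\lambda)\ge(1-\rho)[c(s-t)+G(\lambda)]+q(s).
\]
By hypothesis $\inf J\le q(s)$. Along a minimizing sequence we therefore have
$c(s-t)\to0$ and $G(\lambda)\to0$. Since $c\in P$ and \eqref{eq:G} holds, $t\to s$
and $\lambda\to0$. But then
$J(t,\lambda)\ge\delta e^{-\lambda}q(t)\to\delta q(s)>q(s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of parts (ii) and (iii)]
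Lemma~\ref{local} with $p=c$ shows that $\tilde p^*\in P$. It also shows that any
fixed point in $P$ satisfies the hypotheses of Lemma~\ref{ratio}. This proves
(ii).

In (iii), necessity of $p\in P$ follows from \eqref{eq:basic}, exactly as in the
proof of Theorem~\ref{basin}. For sufficiency, let $p\in P$ and put
$v(s):=\min_{s\le x\le1}p(x)$. Then $v\in P$ is nondecreasing and $v\le p$. The
functions $q_n:=\inf_{j\ge n}\tilde T^jv$, $n\ge1$, have modulus of continuity
$\omega$. They therefore increase uniformly to a continuous function $q$. By
Lemma~\ref{local}, $q\in P$, $q\le\tilde p^*$, and $q/\tilde p^*\to1$ at zero.

Fix $\bar\lambda>0$. Separating efforts below and above $\bar\lambda$ gives
\[
  q\ge q_{n+1}\ge\tilde Tq_n
  \ge\min\bigl\{\tilde Tq-\delta(1+\bar\lambda)\|q-q_n\|,\ G(\bar\lambda)\bigr\}.
\]
Letting $n\to\infty$ and then $\bar\lambda\to\infty$, we get
$q\ge\min\{\tilde Tq,\bar g\}$. If $q(s)<\tilde p^*(s)$, then $q(s)<\bar g$, and
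so $q(s)\ge\tilde Tq(s)$. Lemma~\ref{ratio} yields $q=\tilde p^*$. Since
$q_n\le\tilde T^np\le\tilde T^{n-1}c$, we conclude that
$\tilde T^np\to\tilde p^*$ uniformly.
\end{proof}

\begin{thebibliography}{9}

\bibitem[{Bertsekas(2017)}]{bertsekas2017}
Bertsekas, D.P., 2017. Regular policies in abstract dynamic programming.
SIAM Journal on Optimization 27, 1694--1727.

\bibitem[{Bertsekas(2018)}]{bertsekas2018}
Bertsekas, D.P., 2018. Stable optimal control and semicontractive dynamic
programming. SIAM Journal on Control and Optimization 56, 231--252.

\bibitem[{Coase(1937)}]{coase1937}
Coase, R.H., 1937. The nature of the firm. Economica 4, 386--405.

\bibitem[{Du(1989)}]{du1989}
Du, Y., 1989. Fixed points of a class of non-compact operators and applications.
Acta Mathematica Sinica 32, 618--627.

\bibitem[{Kikuchi et~al.(2018)}]{kikuchi2018}
Kikuchi, T., Nishimura, K., Stachurski, J., 2018. Span of control, transaction
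costs, and the structure of production chains. Theoretical Economics 13,
729--760.

\bibitem[{Kikuchi et~al.(2021)}]{kikuchi2021}
Kikuchi, T., Nishimura, K., Stachurski, J., Zhang, J., 2021. Coase meets Bellman:
Dynamic programming for production networks. Journal of Economic Theory 196,
105287. Numbering refers to arXiv:1908.10557.

\bibitem[{Krasnosel'skii(1964)}]{kras1964}
Krasnosel'skii, M.A., 1964. Positive Solutions of Operator Equations. Noordhoff,
Groningen.

\bibitem[{Peng et~al.(2026)}]{peng2026}
Peng, C., Stachurski, J., Yang, J., 2026. Dynamic programming without
contractivity. arXiv:2606.12777.

\bibitem[{Yu and Zhang(2019)}]{yu2019}
Yu, M., Zhang, J., 2019. Equilibrium in production chains with multiple upstream
partners. Journal of Mathematical Economics 83, 1--10. Numbering refers to
arXiv:1908.08208.

\end{thebibliography}
\end{document}
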